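\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{code}[theorem]{Code}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\poly}{poly}

\title{List Decoding Crisscross Errors up to Capacity over Every Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the list decoding of \emph{crisscross errors}, in which an adversary overwrites some rows and some columns of an array. Liu, Xing and Yuan showed that a random code of rate $R$ can be list decoded from nearly $(1-R)n$ corrupted lines of an $n\times n$ array, and that no code does better. To our knowledge, no explicit code was known to reach this radius for square arrays over a fixed field such as $\F_2$. We give
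\begin{enumerate}
\item Explicit linear codes over every finite field that reach this radius, with a deterministic polynomial-time decoder.
\item The optimal radius for every fixed list size $L$, namely $\frac{L}{L+1}(1-R-\eps)n$.
\item The same tradeoff for all error patterns of bounded VC dimension. These include convex bursts and unions of boundedly many combinatorial rectangles.
\end{enumerate}
The third result covers every hereditary class of error patterns except the class of all patterns, for which the tradeoff is false.
\end{abstract}

\section{Introduction}

When data is stored in a two-dimensional array, a single fault often destroys a whole row or a whole column. Codes for such \emph{crisscross errors} go back to Gabidulin~\cite{Gab85} and Roth~\cite{Rot91}. The relevant distance counts lines, where a line is a row or a column.

\medskip
\noindent\textbf{Definition (Cover distance).} The cover distance between $X,Y\in\F_q^{n\times m}$ is the least number of lines that together contain every entry where $X$ and $Y$ differ.
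\medskip

A code $C\subseteq\F_q^{n\times m}$ is \emph{list decodable from $t$ crisscross errors with list size $L$} if every array is within cover distance $t$ of at most $L$ codewords.

If only rows could be corrupted, each row could be treated as one symbol of a large alphabet, and the theory of list decoding over large alphabets would apply. The difficulty is that the adversary has both directions available. One corrupted column touches every row, and one corrupted row touches every column. We show that, asymptotically, this extra freedom costs nothing, even for explicit binary codes with efficient decoders.

\subsection{Rate versus radius and prior work}

We take $n\le m\le\kappa n$ for a fixed $\kappa\ge1$, and let $n\to\infty$.
\begin{itemize}
\item \textbf{Rate.} $R=\log_q|C|/(nm)$.
\item \textbf{Radius.} $\rho=t/n$, where $t$ is the number of corrupted lines.
\item \textbf{Explicitness.} A linear code is explicit if a basis can be computed deterministically in time $\poly(n)$.
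\end{itemize}

Rank is at most cover weight, so maximum rank distance codes can be uniquely decoded up to radius $(1-R)/2$ over every field~\cite{Gab85,Rot91}. Wachter-Zeh~\cite{WZ17} proved a Johnson-type bound for the cover metric and gave a decoder reaching it. Liu, Xing and Yuan~\cite{LXY18} then determined the list-decoding capacity:
\begin{equation}\label{eq:cap}
\rho=1-R .
\end{equation}
They showed that random codes approach it. They also gave explicit constructions by applying known decoders for the Hamming and rank metrics.

Neither of those metrics yields~\eqref{eq:cap} for square arrays over a fixed field. A code for a $\rho$ fraction of Hamming errors has rate at most $1-H_q(\rho)+o(1)$, where $H_q$ is the $q$-ary entropy function. This approaches $1-\rho$ only as $q$ grows. A code for $\rho n$ rank errors has rate at most $(1-\rho)(1-\rho n/m)+o(1)$~\cite{Din15}. This approaches $1-\rho$ only as the array becomes very wide. The problem we settle is to reach~\eqref{eq:cap} explicitly when both $q$ and $m/n$ are fixed, for instance for binary square arrays.

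For \emph{erasures}, where the damaged lines are known, Kopparty, Potukuchi and Sha~\cite{KPS24} constructed asymptotically good binary codes for any fraction of erased rows and columns below $1$. Chen, Cheraghchi and Shagrithaya~\cite{CCS25} obtained the optimal rate. These guarantees do not directly give a list decoder, as there are exponentially many possible sets of damaged lines. Table~\ref{tab} summarizes the results on errors.

\begin{table}[h]
\centering
\begin{tabular}{llll}
\textbf{Source} & \textbf{Radius} & \textbf{Setting} & \textbf{Explicit?}\\ \hline
\cite{Gab85,Rot91} & $(1-R)/2$ & every field & Yes\\
\cite{WZ17} & Johnson-type & large fields & Yes\\
\cite{LXY18} & $1-R-\eps$ & every field & No\\
\cite{LXY18} & $1-R-\eps$ & large fields or wide arrays & Yes\\
Corollary~\ref{cor:criss} & $\frac{L}{L+1}(1-R-\eps)$, list size $L$ & every field and aspect ratio & Yes
\end{tabular}
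\caption{Codes with decoding guarantees for crisscross errors.}\label{tab}
\end{table}

\subsection{Results}

Fix a finite field, an aspect ratio, a rate $R$, a list size $L$ and $\eps>0$.
\begin{enumerate}
\item We construct explicit linear codes of rate at least $R$ that are list decodable from $\frac{L}{L+1}(1-R-\eps)n$ crisscross errors with list size $L$, in deterministic polynomial time (Corollary~\ref{cor:criss}). Up to $\eps$, this radius is optimal even among nonlinear codes (Proposition~\ref{prop:ub}). Taking $L=\lceil1/\eps\rceil$ gives radius $1-R-2\eps$.

\item More generally, fix $k$. We construct one code that corrects, with list size $L$, arbitrary errors on \emph{any} set of cells of VC dimension at most $k$ and density at most $\frac{L}{L+1}(1-R-\eps)$ (Theorem~\ref{thm:main}). Crisscross errors have VC dimension at most $1$. The statement holds in the stronger average-radius form.

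\item A class of error patterns that is closed under permuting and deleting lines either has bounded VC dimension or contains every pattern (Proposition~\ref{prop:dich}). In the latter case we are back to Hamming errors, and the capacity is smaller.
\end{enumerate}

\subsection{Techniques}

\begin{enumerate}
\item We concatenate a large-alphabet outer code with a small optimal \emph{matrix} code found by search. This is Forney's method~\cite{For66}, in the two-dimensional form used in~\cite{KPS24}. An array with $O(\log n)$ cells has few structured error patterns. So a union bound gives an optimal inner code over any field, and conditional expectations find one in polynomial time.

\item If the inner arrays were placed in a grid, the adversary could destroy a $\rho$ fraction of them completely, and the rates of both codes would have to pay for the errors. We instead partition the array into \emph{scattered} rectangles, one for each non-vertical line of an affine plane. Pairwise independence, as in~\cite{CG89}, shows that almost every rectangle sees a faithful miniature of the error pattern. This plays the part that expanders play in the codes of Alon, Edmonds and Luby~\cite{AEL95}, and it lets the outer code have rate close to $1$.

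\item To get list size exactly $L$, we pass from a bad list to a sublist whose agreement pattern is \emph{partition connected}, a notion used for Reed--Solomon codes in~\cite{AGL24}. Almost every rectangle inherits this property, and it forces the sublist to coincide there. A local-to-global argument of this kind for the Hamming metric is due to Jeronimo, Mittal, Srivastava and Tulsiani~\cite{JMST25}. The partition by a flag in Section~\ref{sec:exist} follows Chen and Zhang~\cite{CZ25}.
\end{enumerate}

For the decoder, we list decode each rectangle by exhaustive search and combine the answers by list recovery of folded Reed--Solomon codes~\cite{GR08,GW13}.

\subsection{Concluding thoughts and questions}

The exponent in our running time depends on the fixed parameters, and it would be good to have a near-linear time decoder. Our redundancy is optimal up to an additive $\eps nm$, which says little about $t=o(n)$ errors. Can one get redundancy $(1+\frac1L+\eps)tm$ explicitly for every $t$? Finally, our method does not apply to the rank metric, since a low-rank error can have full rank on every small rectangle.

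\paragraph{Organization.} Section~\ref{sec:basics} introduces error patterns and proves the upper bound. Section~\ref{sec:exist} constructs the inner codes, and Section~\ref{sec:concat} concatenates them. Section~\ref{sec:final} deduces the main results.

\section{Error patterns: Basics}\label{sec:basics}

\paragraph{Definitions and notation.} A \emph{pattern} is a set $S$ of cells of an array, and $\mu(S)$ is the fraction of cells that it contains. The set of nonzero cells of an array $E$ is $\supp(E)$. We write $H_2$ for the binary entropy function.

\begin{definition}[VC dimension and $k$-weight]
View each row of a pattern as a set of columns. The \emph{VC dimension} of the pattern is the largest size of a set $J$ of columns such that every subset of $J$ is the intersection of $J$ with some row. For an array $E$, put
\[
\wt_k(E)=\min\{\mu(S):\ \supp(E)\subseteq S,\ S\text{ has VC dimension at most }k\}.
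\]
\end{definition}

The union of $a$ rows and $b$ columns has at most two distinct rows, so its VC dimension is at most $1$. Its density is
\begin{equation}\label{eq:dens}
1-\Big(1-\frac an\Big)\Big(1-\frac bm\Big)\le\frac{a+b}{n}.
\end{equation}
A convex burst has VC dimension at most $2$, since its rows are intervals. A union of $u$ combinatorial rectangles has at most $2^u$ distinct rows, and so has VC dimension at most $u$.

\begin{proposition}\label{prop:dich}
If a class of patterns is closed under permuting and deleting rows and columns, and has unbounded VC dimension, then it contains every pattern.
\end{proposition}

\begin{proof}
Given an $n\times m$ pattern, append $n$ columns that make its rows distinct. Any pattern of VC dimension at least $n+m$ contains the result as a subarray, up to permutations. Now delete the appended columns.
\end{proof}

We will work with a simpler kind of pattern.

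\begin{definition}[Step patterns]
A pattern $P$ is \emph{$K$-step} if the rows and the columns can each be divided into at most $K$ classes so that $P$ is a union of products of a row class and a column class. A pattern $P$ \emph{$\gamma$-covers} an array $E$ if $\mu(\supp(E)\setminus P)\le\gamma$.
\end{definition}

The restriction of a $K$-step pattern to a subarray is again $K$-step. The next lemma is standard (see~\cite{LS10}), and we recall the packing argument of Dudley~\cite{Dud78}.

\begin{lemma}\label{lem:vc}
For all $k$ and $\gamma>0$ there is $K$ such that every pattern $S$ of VC dimension at most $k$ satisfies $\mu(S\triangle P)\le\gamma$ for some $K$-step pattern $P$.
\end{lemma}

\begin{proof}
Take a maximal collection of rows of $S$ that pairwise differ in more than $\gamma m$ columns, and let $M$ be its size. Suppose $M\ge2$, and sample $u=\lceil2\ln M/\gamma\rceil$ columns independently. A given pair from the collection agrees on all of them with probability at most $e^{-\gamma u}\le M^{-2}$. So some sample separates all pairs.

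By the Sauer--Shelah lemma~\cite{Sau72}, a family of VC dimension at most $k$ has at most $(u+1)^k$ traces on $u$ points. Hence $M\le(2\ln M/\gamma+2)^k$, which bounds $M$ by some $M_0(k,\gamma)$. Replace every row of $S$ by a member of the collection within distance $\gamma m$. The result has at most $M_0$ distinct rows and at most $2^{M_0}$ distinct columns, so it is $2^{M_0}$-step.
\end{proof}

\paragraph{Upper bound.} The generalized Singleton bound of Shangguan and Tamo~\cite{ST20} applies to the rows of an array.

\begin{proposition}\label{prop:ub}
Let $z=t+\lfloor t/L\rfloor\le n$. If $C\subseteq\F_q^{n\times m}$ is list decodable from $t$ crisscross errors with list size $L$, then $|C|\le Lq^{m(n-z)}$.
\end{proposition}

\begin{proof}
Otherwise, some distinct codewords $X_0,\dots,X_L$ agree on the first $n-z$ rows. Split the other $z$ rows into $L+1$ groups, each of size at least $\lfloor t/L\rfloor$. Let $Y$ have the common first $n-z$ rows, and copy $X_i$ on group $i$. Then $Y$ differs from each $X_i$ in at most $t$ rows, a contradiction.
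\end{proof}

For constant rate $R>0$, this gives $\rho\le\frac{L}{L+1}(1-R)+o(1)$.

\paragraph{Connected families.} Let $(T_i)_{i\in I}$ be patterns in the same array. For a cell $c$, let $e(c)=\{i\in I:c\notin T_i\}$. For a partition $\Pi$ of $I$, let $\Pi(c)$ be the number of parts that meet $e(c)$, and define
\[
\cut(\Pi)=\mathop{\mathbb{E}}_c\big[\max(\Pi(c)-1,0)\big],
\]
where $c$ is a uniformly random cell. The family is \emph{$\beta$-connected} if $\cut(\Pi)\ge\beta(|\Pi|-1)$ for every partition $\Pi$.

\begin{lemma}\label{lem:conn}
If $\sum_{i=0}^L\mu(T_i)\le L(1-\beta)$, then $(T_i)_{i\in I}$ is $\beta$-connected for some $I\subseteq\{0,\dots,L\}$ with $|I|\ge2$.
\end{lemma}

\begin{proof}
For $J\subseteq\{0,\dots,L\}$ put $f(J)=\mathbb{E}_c[\max(|e(c)\cap J|-1,0)]$. Then
\[
f(\{0,\dots,L\})\ge\sum_{i=0}^L(1-\mu(T_i))-1\ge L\beta .
\]
So there is an inclusion-minimal $I$ with $|I|\ge2$ and $f(I)\ge\beta(|I|-1)$. Every nonempty proper subset $J$ of $I$ has $f(J)\le\beta(|J|-1)$. Let $\Pi$ be a partition of $I$ with at least two parts. Comparing the contributions of each cell gives
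\[
\cut(\Pi)=f(I)-\sum_{J\in\Pi}f(J)\ge\beta(|I|-1)-\beta(|I|-|\Pi|)=\beta(|\Pi|-1).\qedhere
\]
\end{proof}

\section{Existence of optimal codes}\label{sec:exist}

We first show that a random linear code is optimal for any sufficiently small family of patterns, whatever the field. The search for such a code takes exponential time, which will be affordable for small arrays.

\begin{definition}
Let $\cF$ be a family of patterns in an array with $D$ cells. A linear map $G:\F_q^r\to\F_q^D$ is \emph{$(\cF,L,\beta)$-good} if the following holds. Suppose that $2\le|I|\le L+1$, that $(T_i)_{i\in I}$ is a $\beta$-connected family of members of $\cF$, and that $y\in\F_q^D$ and $u_i\in\F_q^r$ satisfy $\supp(y-Gu_i)\subseteq T_i$ for all $i\in I$. Then all the $u_i$ are equal.
\end{definition}

\begin{proposition}\label{prop:inner}
Fix $q$, $L$ and $0<\delta<\beta\le1$, and let $D$ be sufficiently large. If $|\cF|^{L+1}\le2^{\delta D/2}$ and $r\le(\beta-\delta)D$, then an $(\cF,L,\beta)$-good map $\F_q^r\to\F_q^D$ exists. Given $\cF$, one can be found deterministically in time $q^{O(LD)}$.
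\end{proposition}

\begin{proof}
Write $(Gu)_c=\langle g_c,u\rangle$, and choose the $g_c\in\F_q^r$ independently and uniformly. A \emph{candidate} consists of an integer $1\le\ell\le L$, a $\beta$-connected family $T_0,\dots,T_\ell\in\cF$, and vectors $u_0=0,u_1,\dots,u_\ell$ that are not all zero. It is \emph{realized} if, for every cell $c$, the values $\langle g_c,u_i\rangle$ with $i\in e(c)$ are all equal. If $G$ is not good, then subtracting one $u_i$ from all of them produces a realized candidate.

Fix a candidate whose vectors span a space of dimension $j\ge1$. Choose affinely independent points $z_0,\dots,z_j$ among the $u_i$. Let $V_h$ be the affine span of $z_0,\dots,z_h$, and put $V_{-1}=\emptyset$. Define a partition $\Pi$ with $j+1$ parts by placing $i$ in part $h$ when $u_i\in V_h\setminus V_{h-1}$.

Points taken from distinct parts are affinely independent, because each lies outside a flat containing those from earlier parts. So the condition at cell $c$ holds with probability at most $q^{-\max(\Pi(c)-1,0)}$. The candidate is therefore realized with probability at most
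\[
q^{-D\cut(\Pi)}\le q^{-\beta jD}.
\]
At most $q^{jr+j\ell}$ tuples $(u_1,\dots,u_\ell)$ span a space of dimension $j$. Hence the expected number of realized candidates is at most
\[
\sum_{\ell=1}^L\sum_{j=1}^\ell|\cF|^{\ell+1}q^{j\ell}q^{j(r-\beta D)}\le L^2q^{L^2}q^{-\delta D/2}<1 .
\]

To derandomize, list all $q^{O(LD)}$ candidates and fix the $g_c$ one at a time. The conditional probability that a candidate is realized is zero if a fixed cell violates its condition. Otherwise it is a product, over the unfixed cells, of powers of $q$ that can be computed by linear algebra. At each step, try all $q^r$ values of $g_c$ and keep one that does not increase the conditional expectation. At the end no candidate is realized.
\end{proof}

\begin{corollary}\label{cor:local}
Let $G$ be $(\cF,L,\beta)$-good, with $\beta\le1$ and $\emptyset\in\cF$. Then $G$ is injective. Moreover, for every $y$ there are at most $L$ vectors $u$ such that $\supp(y-Gu)\subseteq T$ for some $T\in\cF$ with $\mu(T)\le\frac{L}{L+1}(1-\beta)$.
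\end{corollary}

\begin{proof}
Two empty patterns form a $1$-connected family, which gives injectivity. If there were $L+1$ distinct vectors as in the second claim, Lemma~\ref{lem:conn} and goodness would make two of them equal.
\end{proof}

\section{Explicit codes: Concatenation along a tiling}\label{sec:concat}

\subsection{A tiling by scattered rectangles}

Let $d\le d_1,d_2$ be integers and let $p\ge d_1+d_2$ be prime. Consider an array $\Omega$ of size $d_1p\times d_2p$. Label its rows by pairs $(a,x)$ with $0\le a<d_1$ and $x\in\F_p$. Label its columns by pairs $(b,y)$ with $d_1\le b<d_1+d_2$ and $y\in\F_p$.

\begin{definition}[Tiles]
For $(s,t)\in\F_p^2$, the \emph{tile} $\Omega_{s,t}$ is the $d_1\times d_2$ subarray with rows $(a,s+at)$ and columns $(b,s+bt)$, ordered by $a$ and by $b$.
\end{definition}

Suppose the rows and the columns of $\Omega$ have been divided into classes. A uniformly random cell of $\Omega$ then determines a distribution on pairs (row class, column class). So does a uniformly random cell of a given tile. The \emph{discrepancy} of the tile is the $\ell_1$ distance between these two distributions.

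\begin{lemma}\label{lem:tile}
The $p^2$ tiles partition $\Omega$. If there are at most $M$ row classes and at most $M$ column classes, then the average discrepancy of a tile is at most $2\sqrt{M/d}$.
\end{lemma}

\begin{proof}
The cell in row $(a,x)$ and column $(b,y)$ lies in $\Omega_{s,t}$ exactly when $s+at=x$ and $s+bt=y$. Since $a\ne b$ in $\F_p$, there is exactly one solution.

Choose $(s,t)$ uniformly. The values $s+at$, for $0\le a<d_1$, are uniform and pairwise independent. Let a row class contain an $\alpha$ fraction of the rows of $\Omega$. The fraction of the tile's rows that lie in this class has mean $\alpha$ and variance at most $\alpha/d_1$. Its expected distance from $\alpha$ is thus at most $\sqrt{\alpha/d}$. Summing over the classes and using Cauchy--Schwarz, the expected $\ell_1$ distance between the two distributions of the row class is at most $\sqrt{M/d}$. The same holds for columns.

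In a rectangle, the row class and the column class of a random cell are independent. The $\ell_1$ distance between two product distributions is at most the sum of the distances between their factors, and the claim follows.
\end{proof}

\subsection{The outer code}

Fix $L$ and $\delta\in(0,1)$, and put $v=\lceil3L/\delta\rceil$ and $w=\lceil3v/\delta\rceil$.

\begin{code}[Folded Reed--Solomon code~\cite{GR08}]\label{code:frs}
Let $Q>wN$ be a prime power, let $\omega$ generate $\F_Q^\times$, and put $B=\lfloor(1-\delta)wN\rfloor$. A polynomial $f\in\F_Q[x]$ of degree less than $B$ is encoded by the $N$ symbols
\[
\big(f(\omega^{wj}),f(\omega^{wj+1}),\dots,f(\omega^{wj+w-1})\big)\in\F_Q^w,\qquad0\le j<N.
\]
\end{code}

The following is the linear-algebraic list recovery of Guruswami and Wang~\cite{GW13}. We give the proof for our parameters.

\begin{lemma}\label{lem:outer}
Distinct codewords of Code~\ref{code:frs} differ in more than $\delta N$ symbols. Given sets $\cL_j\subseteq\F_Q^w$ of size at most $L$, one can compute in time $Q^{O(v)}$ a list containing every codeword whose $j$th symbol lies in $\cL_j$ for at least $(1-\delta/3)N$ indices $j$.
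\end{lemma}

\begin{proof}
A nonzero polynomial of degree less than $B$ vanishes on fewer than $B/w$ whole symbols. This gives the distance.

Put $\Delta=\lfloor LwN/v\rfloor\le\delta wN/3$. Find polynomials $A_0,\dots,A_v$, not all zero, with $\deg A_0<\Delta+B$ and $\deg A_i\le\Delta$ for $i\ge1$, such that
\[
A_0(\omega^{wj+b})+\sum_{i=1}^vA_i(\omega^{wj+b})\,y_{b+i-1}=0
\]
for all $j$, all $(y_0,\dots,y_{w-1})\in\cL_j$ and all $0\le b\le w-v$. These are at most $LwN$ homogeneous linear conditions on at least $v(\Delta+1)>LwN$ unknowns, so a solution exists.

Let $f$ be one of the polynomials sought. Then
\[
\Lambda(x)=A_0(x)+\sum_{i=1}^vA_i(x)f(\omega^{i-1}x)
\]
has degree less than $\Delta+B\le(1-2\delta/3)wN$. It has at least $(1-\delta/3)N(w-v+1)\ge(1-\delta/3)^2wN$ distinct roots. So $\Lambda=0$, which is a system of linear equations for $f$.

If $A_1=\dots=A_v=0$, the system has no solution. Otherwise let $\Delta'$ be the largest degree among $A_1,\dots,A_v$, and let $a_i$ be the coefficient of $x^{\Delta'}$ in $A_i$. If a nonzero solution of the homogeneous system has degree $h<B$, its leading term gives $\sum_ia_i\omega^{(i-1)h}=0$. The powers $\omega^h$ are distinct, so at most $v-1$ degrees are possible. The solution space therefore has dimension at most $v-1$, and we enumerate it.
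\end{proof}

\subsection{The concatenated code}

Fix $q$, $L$, $R>0$ and $\delta>0$ with $R+6\delta<1$. Choose $\theta\in(0,1/2)$ with $H_2(\theta)\le\delta/(4(L+1))$, and put
\[
\gamma=\frac{\delta\theta}{12(L+1)},\qquad\rho=\frac{L}{L+1}(1-R-6\delta).
\]
Note that $\theta\le H_2(\theta)$ and that $\gamma$ depends only on $L$ and $\delta$. Now fix any $K$ and $\kappa$, let $n$ be large, and let $n\le m\le\kappa n$.

Put $d=\lceil\sqrt{4w\log_2n/R}\,\rceil$ and choose a prime $p\in[n/(2d),n/d]$. Set
\[
d_1=\lfloor n/p\rfloor,\quad d_2=\lfloor m/p\rfloor,\quad D=d_1d_2,\quad N=p^2,\quad\nu=\lfloor(R+2\delta)D/w\rfloor,\quad Q=q^\nu .
\]
Then $d\le d_1,d_2\le2\kappa d$, so $D=\Theta(\log n)$ and $Q=\poly(n)$. For large $n$ we have $p\ge d_1+d_2$ and $Q\ge n^4/2>wN$.

Let $\cF$ consist of the patterns in a $d_1\times d_2$ array that are the union of a $K$-step pattern and a pattern of density at most $\theta$. For large $n$,
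\[
|\cF|\le2^{K^2}K^{d_1+d_2}\,2^{H_2(\theta)D}\le2^{\delta D/(2(L+1))}.
\]
Proposition~\ref{prop:inner} therefore supplies an $(\cF,L,R+3\delta)$-good map $G:\F_q^{w\nu}\to\F_q^{d_1\times d_2}$ in time $\poly(n)$.

\begin{code}[Tiled code]\label{code:tiled}
Let $\Omega$ be the top-left $d_1p\times d_2p$ subarray of the $n\times m$ array. Number its tiles $0,\dots,N-1$, and identify $\F_Q^w$ with $\F_q^{w\nu}$ by an $\F_q$-linear bijection. Given a codeword $(u_0,\dots,u_{N-1})$ of Code~\ref{code:frs}, write $Gu_j$ on tile $j$, and write zeros outside $\Omega$. Let $C$ be the set of arrays obtained.
\end{code}

\begin{theorem}\label{thm:tiled}
For large $n$, the code $C$ is an explicit $\F_q$-linear code of rate at least $R$ with the following properties.
\begin{enumerate}
\item[(a)] Let $Y$ be any array and let $X_0,\dots,X_L\in C$ be distinct. If $P_i$ is a $K$-step pattern that $\gamma$-covers $Y-X_i$ for each $i$, then $\sum_i\mu(P_i)>(L+1)\rho$.
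\item[(b)] Given $Y$, one can compute deterministically in time $\poly(n)$ a list containing every $X\in C$ such that $Y-X$ is $\gamma$-covered by a $K$-step pattern of density at most $\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Rate.} Every step of the encoding is $\F_q$-linear and injective. The field $\F_Q$ and the generator $\omega$ can be found by exhaustive search, so $C$ is explicit. We have $ND=|\Omega|\ge(1-1/d)^2nm$. The dimension of $C$ is thus
\[
B\nu=(1-o(1))(1-\delta)(R+2\delta)\,nm\ge Rnm .
\]
Note also that restricting a pattern to $\Omega$ multiplies its density by at most $1+o(1)$.

\medskip
\textbf{Typical tiles.} Suppose that $K$-step patterns $P_i$ $\gamma$-cover $Y-X_i$, for $0\le i\le L$, and put $Z_i=\supp(Y-X_i)\setminus P_i$. Refine the row classes of all the $P_i$ to at most $K^{L+1}$ common classes, and do the same for the columns. Call a tile \emph{typical} if its discrepancy is at most $\delta/L$ and each $Z_i$ has density at most $\theta$ in it.

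By Lemma~\ref{lem:tile} and Markov's inequality, the first condition fails for an $o(1)$ fraction of the tiles, since $d\to\infty$. The tiles partition $\Omega$, and each $Z_i$ has density at most $2\gamma$ in $\Omega$. So the second condition fails for at most a $2(L+1)\gamma/\theta=\delta/6$ fraction. Hence at least $(1-\delta/3)N$ tiles are typical. In a typical tile, the restriction $T_i$ of $P_i\cup Z_i$ belongs to $\cF$ and contains all the nonzero cells of $Y-X_i$ in that tile.

\medskip
\textbf{List size.} Suppose that (a) fails, so that $\sum_i\mu(P_i)\le L(1-R-6\delta)$. The densities of the $P_i$ within $\Omega$ then sum to at most $L(1-R-5\delta)$. By Lemma~\ref{lem:conn}, there is a set $I$ with $|I|\ge2$ such that the restrictions of $(P_i)_{i\in I}$ to $\Omega$ are $(R+5\delta)$-connected.

Fix a typical tile and a partition $\Pi$ of $I$ with at least two parts. For the family $(P_i)_{i\in I}$, the function $\max(\Pi(c)-1,0)$ takes values in $[0,L]$ and depends only on the row and column classes of $c$. Its average over the tile is therefore within $\delta$ of its average over $\Omega$.

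Now replace each $P_i$ by $T_i$ on the tile. This removes $i$ from $e(c)$ on at most a $\theta$ fraction of the cells, and each removal lowers the function by at most $1$. So the average drops by at most $(L+1)\theta\le\delta$. For the family $(T_i)_{i\in I}$ we obtain
\[
\cut(\Pi)\ge(R+5\delta)(|\Pi|-1)-2\delta\ge(R+3\delta)(|\Pi|-1).
\]
This family is thus $(R+3\delta)$-connected. Since $G$ is good, all the $X_i$ with $i\in I$ have the same outer symbol on this tile. This holds on every typical tile, so two distinct outer codewords differ in at most $\delta N/3$ symbols. That contradicts Lemma~\ref{lem:outer}.

\medskip
\textbf{Decoding.} Let $y_j$ be the restriction of $Y$ to tile $j$. Let $\cL_j$ be the set of all $u$ such that $\supp(y_j-Gu)\subseteq T$ for some $T\in\cF$ with
\[
\mu(T)\le\frac{L}{L+1}(1-R-3\delta)=\rho+\frac{3\delta L}{L+1}.
\]
Exhaustive search finds $\cL_j$ in time $q^{O(D)}=\poly(n)$, and $|\cL_j|\le L$ by Corollary~\ref{cor:local}. Run the algorithm of Lemma~\ref{lem:outer} on these sets and encode the results.

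Let $X$ be as in (b), with pattern $P$. Define typical tiles by taking all $X_i=X$ and all $P_i=P$. On a typical tile, the errors lie in a member of $\cF$ of density at most
\[
(1+o(1))\rho+\frac\delta L+\theta\le\rho+\frac{3\delta}2\le\rho+\frac{3\delta L}{L+1}.
\]
So the $j$th outer symbol of $X$ lies in $\cL_j$ for at least $(1-\delta/3)N$ indices $j$, and $X$ is on the list.
\end{proof}

\section{Crisscross errors and patterns of bounded VC dimension}\label{sec:final}

The list produced by Theorem~\ref{thm:tiled}(b) may be long. To shorten it, we need to recognize arrays that are nearly covered by a small step pattern. Exhaustive sampling, as in Arora, Karger and Karpinski~\cite{AKK99}, does this.

\begin{lemma}\label{lem:prune}
Fix $K$ and $\gamma,\delta\in(0,1)$. Given an array $E$, one can find deterministically in polynomial time a $K$-step pattern $P$ that minimizes
\[
\mathrm{cost}_E(P)=\mu(P)+\frac1\gamma\,\mu(\supp(E)\setminus P)
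\]
among all $K$-step patterns, up to an additive error of $\delta/2$.
\end{lemma}

\begin{proof}
Try all $2^{K^2}$ choices of which pairs of classes belong to $P$. For each choice, the cost is the average over cells $(i,j)$ of a known quantity $c_{ij}(\sigma_i,\tau_j)\in[0,1/\gamma]$. Here $\sigma_i,\tau_j\in[K]$ are the classes of row $i$ and column $j$.

Put $h=\lceil(4K/(\gamma\delta))^2\rceil$. Try every sequence of $h$ columns and every assignment of classes to them. For each, give every row a class that minimizes its average cost on these columns. Then give every column its best class against the chosen row classes. Return the cheapest pattern found.

Let $\tau^*$ be the column classes of an optimal pattern. Consider a uniformly random sequence of $h$ columns, labelled by $\tau^*$. For each row and each of the $K$ classes, the sample average estimates the true average cost against $\tau^*$ with expected error at most $1/(\gamma\sqrt h)$. The class chosen for the row is therefore worse than its best class by at most $2K/(\gamma\sqrt h)\le\delta/2$ in expectation. So for some sequence, the chosen row classes together with $\tau^*$ cost at most the optimum plus $\delta/2$. Optimizing the column classes can only lower this cost.
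\end{proof}

\begin{theorem}\label{thm:main}
Fix a prime power $q$, integers $k,L\ge1$, and reals $\kappa\ge1$ and $R,\eps>0$ with $R+\eps<1$. For all sufficiently large $n$ and all $n\le m\le\kappa n$, there is an explicit linear code $C\subseteq\F_q^{n\times m}$ of rate at least $R$ with the following properties.
\begin{enumerate}
\item For every array $Y$ and all distinct $X_0,\dots,X_L\in C$,
\[
\sum_{i=0}^L\wt_k(Y-X_i)>L(1-R-\eps).
\]
\item Given $Y$, a deterministic $\poly(n)$-time algorithm outputs at most $L$ codewords, among them every $X\in C$ with $\wt_k(Y-X)\le\frac{L}{L+1}(1-R-\eps)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\delta=\eps/8$, and let $\gamma$ and $\rho$ be as in Section~\ref{sec:concat}. Write $\rho_0=\frac{L}{L+1}(1-R-\eps)$, so that $\rho\ge\rho_0+\delta$. Apply Lemma~\ref{lem:vc} with accuracy $\gamma'=\gamma\delta/4$ to obtain $K$, and let $C$ be Code~\ref{code:tiled} for this $K$. By Lemma~\ref{lem:vc}, every array $E$ is $\gamma'$-covered by a $K$-step pattern of density at most $\wt_k(E)+\gamma'$.

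If the first property failed, such patterns for the arrays $Y-X_i$ would have total density at most $(L+1)(\rho_0+\gamma')\le(L+1)\rho$. This contradicts Theorem~\ref{thm:tiled}(a).

For the second property, compute the list of Theorem~\ref{thm:tiled}(b). For each $X$ on it, apply Lemma~\ref{lem:prune} to $Y-X$, and keep $X$ if the pattern found has cost at most $\rho$.

Suppose $\wt_k(Y-X)\le\rho_0$. Then $X$ is on the list, and the optimal cost is at most $\rho_0+\gamma'+\gamma'/\gamma\le\rho_0+\delta/2$. The pattern found has cost at most $\rho_0+\delta\le\rho$, so $X$ is kept. On the other hand, a pattern of cost at most $\rho$ has density at most $\rho$ and $\gamma$-covers $Y-X$. By Theorem~\ref{thm:tiled}(a), at most $L$ codewords are kept.
\end{proof}

\begin{corollary}\label{cor:criss}
Fix $q$, $L$, $\kappa$, $R$ and $\eps$ as above. For all sufficiently large $n$ and all $n\le m\le\kappa n$, there is an explicit linear code in $\F_q^{n\times m}$ of rate at least $R$ that is list decodable from
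\[
\Big\lfloor\frac{L}{L+1}(1-R-\eps)\,n\Big\rfloor
\]
crisscross errors with list size $L$. The list can be computed exactly in deterministic polynomial time.
\end{corollary}

\begin{proof}
Take $k=1$ in Theorem~\ref{thm:main}. By~\eqref{eq:dens}, an array of cover weight $t$ has $\wt_1$ at most $t/n$. So the decoder's output contains every codeword within the stated cover distance. By K\H{o}nig's theorem, the cover weight of an array is the size of a maximum matching in its support. We can therefore discard the other codewords in polynomial time.
\end{proof}

\begin{remark}
The equality in~\eqref{eq:dens} gives more when both directions are hit. The algorithm of Theorem~\ref{thm:main} recovers the transmitted codeword, within a list of size $L$, from $a$ corrupted rows and $b$ corrupted columns whenever
\[
\Big(1-\frac an\Big)\Big(1-\frac bm\Big)\ge\frac{1+L(R+\eps)}{L+1}.
\]
For small $R$ and $\eps$ and large $L$, this includes cases with $a+b>n$.
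\end{remark}

\end{document}
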